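\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stabto}{\xrightarrow{\ \mathrm{st}\ }}
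\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Limit theorems for multitype branching processes\\ counted with a characteristic, without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(Z_t^\Phi)$ be a supercritical multitype Crump--Mode--Jagers process counted with a characteristic $\Phi$, with finite second moments. We center $Z_t^\Phi$ by its orthogonal projection on the span of the martingale limits of the process. For lattice and for absolutely continuous reproduction, and under a mild condition on degenerate roots that cannot be dropped, the standardized remainder is asymptotically mixed normal. No spectral gap is assumed, and the characteristic equation may have infinitely many roots, also on the critical line. The normalization is at most $e^{\alpha t/2+C\sqrt t}$. The exponent $1/2$ is optimal, and every positive power of $t$ occurs as a correction to $e^{\alpha t/2}$. For an arbitrary reproduction measure, singular ones included, we give a necessary and sufficient condition for fluctuations of order $e^{\alpha t/2}$, and under it we prove a central limit theorem outside a negligible set of times. This extends results of Kolesko and Sava-Huss and of Kolesko, Ko\l odziejska and Meiners.
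\end{abstract}

\section{Introduction}

In a Crump--Mode--Jagers (CMJ) process with $J$ types, individuals reproduce independently, at ages given by a $J\times J$ matrix $\xi$ of point processes. Each individual $u$ has a birth time $S(u)$ and a type, and carries a copy $\Phi_u$ of a random row vector valued function $\Phi$ of the age. If $\e_u$ denotes the basis vector indexed by the type of $u$, the process counted with characteristic $\Phi$ is
\begin{equation}\label{eq:Z}
Z_t^\Phi=\sum_{u}\Phi_u(t-S(u))\,\e_u .
\end{equation}
When all births occur at age one, the underlying population is a multitype Galton--Watson process.

To first order, $Z_t^\Phi$ is a constant multiple of $e^{\alpha t}W$, where $\alpha$ is the Malthusian parameter and $W$ is a martingale limit \cite{Nerman,Jagers}. The next terms depend on the roots of
\begin{equation}\label{eq:roots}
\det\big(I-\hat\mu(\lambda)\big)=0,
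\end{equation}
where $\hat\mu$ is the Laplace transform of $\mu=\E\xi$. Roots to the right of the \emph{critical line} $\re\lambda=\alpha/2$ contribute further martingale limits, and roots on that line enlarge the Gaussian fluctuations. This picture goes back to Kesten and Stigum \cite{KS} and Athreya \cite{Athreya}; see also \cite{Janson04}. For single-type CMJ processes it was established by Janson \cite{Janson18} in the lattice case, and by Iksanov, Kolesko and Meiners \cite{IKM} in the lattice and non-lattice cases. Kolesko and Sava-Huss \cite{KSH} proved it for multitype Galton--Watson processes counted with a characteristic whose mean grows exponentially slower than $e^{\alpha t/2}$. They found a dichotomy: the normalization is either $e^{\alpha n/2}$ or $n^{l+1/2}e^{\alpha n/2}$ with an integer $l$.

The most general result we know is the recent theorem of Kolesko, Ko\l odziejska and Meiners \cite{KKM} for multitype CMJ processes. It assumes a spectral gap, that is, $\hat\mu(\vartheta)<\infty$ for some $\vartheta<\alpha/2$. It also assumes that \eqref{eq:roots} has finitely many roots with $\re\lambda\ge\alpha/2$, and a second moment condition whose strength depends on the order of the critical roots. Like \cite{IKM,KSH}, it starts from a finite expansion of $\E Z_t^\Phi$ with a small remainder; see \cite{KMT1} for such expansions.

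\textbf{Our contribution.} We use no expansion of the mean. Instead we subtract from $Z_t^\Phi$ its orthogonal projection on the space $\cH$ spanned by the constants and the martingale limits. In the setting of \cite{KSH} this is asymptotically the usual centering. Theorem~\ref{thm:main} states that the remainder, divided by its standard deviation, converges stably to $\sqrt W\cdot\cN(0,1)$. It covers lattice $\mu$, absolutely continuous $\mu$, and $\mu$ with a moderate singular part. It needs no gap, no finiteness of the set of roots and no weighted moments, and the mean of $\Phi$ only has to be square integrable on the critical scale. The dichotomy does not persist in this generality. Examples show that the correction to $e^{\alpha t/2}$ can be any positive power of $t$, or a stretched exponential, and we find the optimal exponent in the universal upper bound. A condition on \emph{degenerate} critical roots remains, and we show that the theorem is false without it.

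Theorem~\ref{thm:general} makes no assumption on $\mu$ or on the roots. It shows that the fluctuations have order $e^{\alpha t/2}$ exactly when one explicit integral over the critical line is finite, and that they are then mixed normal outside a negligible set of times. This applies, for instance, to purely atomic non-lattice $\mu$ with infinitely many relevant roots.

We do not obtain a limit theorem when $\mu$ has a large singular part and that integral is infinite. Our results also do not formally contain those of \cite{KKM}, which allow, for instance, degenerate critical roots under polynomially weighted moments.

The reduction to centered characteristics and the use of the martingale central limit theorem along an ordering of the individuals are taken from \cite{IKM,KSH}. Formulas for the variance as an integral over the critical line appear in \cite{JN,Janson18}. Lemma~\ref{lem:smooth} adapts Stone's decomposition \cite{Stone}, and the Hardy space arguments are classical. The main new step is a compactness argument. It shows that, after projecting, individuals born early contribute nothing to the limit.

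\textbf{Structure of the paper.} Section~\ref{sec:prelim} introduces the process and its martingales. Section~\ref{sec:char} contains the assumptions on $\Phi$ and the two theorems. Auxiliary results are collected in Section~\ref{sec:aux}. In Section~\ref{sec:proof} we prove the theorems, recover the result of \cite{KSH}, and give the examples.

\section{Preliminaries}\label{sec:prelim}

\textbf{Conventions and notations.} Time runs in $\G=\Z$ or $\G=\R$, and $\G_+=\G\cap[0,\infty)$. Accordingly, $\ell$ is the counting or the Lebesgue measure, and $\Theta=(-\pi,\pi]$ or $\Theta=\R$. Intervals are intersected with $\G$. Unless stated otherwise, functions are Borel with values in $\C^{1\times J}$, and measures are $J\times J$ matrices of measures on $\G_+$. We write $|\kappa|$ for the sum of the variations of the entries of $\kappa$, and $\|\kappa\|=|\kappa|(\G)$. Variances and covariances of row vectors are taken entrywise, with $\Var Y=\E|Y-\E Y|^2$ for complex $Y$. Constants $c,C>0$ may change from line to line.

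The inner product and the norm of $L^2(\Prob)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\Prob$. The norm of $L^2(\ell)$ or $L^2(\Prob\otimes\ell)$ is $\|\cdot\|_2$. For a random or deterministic function $\psi$ and $p=1,2$ let
$$\|\psi\|_{[p]}=\Big(\sum_{k\in\Z}\ \sup_{s\in[k,k+1)}\E|\psi(s)|^p\Big)^{1/p}.$$
We put $\hat\kappa(z)=\int e^{-zx}\kappa(dx)$. For $g\in L^2(\G)$, $\hat g(\ii\theta)$ is the Fourier--Plancherel transform. Further,
$$(g*\kappa)(x)=\int g(x-y)\,\kappa(dy),\qquad (g\star\kappa)(s)=\int g(s+y)\,\kappa(dy).$$
The function $g(t-\cdot)$ is always regarded as a function on $\G_+$. We have $(g*\kappa)(t-\cdot)=g(t-\cdot)\star\kappa$ and $(g\star\kappa)\star\kappa'=g\star(\kappa*\kappa')$. For deterministic $g$ and $\kappa$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\|g\star\kappa\|_{[2]}\le 2\|g\|_{[2]}\|\kappa\|,\qquad \|g\star\kappa\|_2\le\|g\|_2\|\kappa\|.
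\end{equation}
Hardy spaces refer to the half-plane $\re z>0$ if $\G=\R$, and to the unit disc in the variable $e^{-z}$ if $\G=\Z$. In the latter case zeros are counted modulo $2\pi\ii$. We use the inner--outer factorization and Beurling's theorem as in \cite{Duren}. Finally, $Y_n\stabto\sqrt V\cdot\cN(0,1)$ means that $\E[\one_Ae^{\ii\theta Y_n}]\to\E[\one_Ae^{-\theta^2V/2}]$ for all events $A$ and all $\theta\in\R$.

\subsection{Multitype branching processes}

Let $\xi=(\xi_{ij})$ be a matrix of point processes on $\G_+$, where $\xi_{ij}$ lists the ages at which a parent of type $j$ has children of type $i$. The vertices $u$ of the Ulam--Harris tree carry i.i.d.\ copies $(\xi_u,\Phi_u)$ of $(\xi,\Phi)$, called their \emph{lives}. The ancestor has type $i_0$ and is born at time $0$. Sums over $u$ run over the set $\T$ of individuals that are ever born, and $|u|$ is the generation of $u$. The event $\{u\in\T\}$, the time $S(u)$ and the vector $\e_u$ depend only on the lives of the strict ancestors of $u$.

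\paragraph{Assumptions.} Let $\mu=\E\xi$. Throughout the paper we assume the following.
\begin{enumerate}[(B1)]
\setlength\itemsep{0em}
\item For some $\alpha>0$, the matrix $\hat\mu(\alpha)$ is finite and irreducible, with spectral radius $1$.
\item The supports of the diagonal entries of $\mu^{*n}$, $n\ge1$, generate a dense subgroup of $\G$.
\item $\E|\hat\xi(\alpha/2)|^2<\infty$.
\end{enumerate}
Let the column $\ru$ and the row $\rv$ be positive eigenvectors of $\hat\mu(\alpha)$ with $\rv\e_{i_0}=1$ and $\rv\ru=1$. Let $\beta=-\rv\hat\mu'(\alpha)\ru\in(0,\infty)$. We work on the critical scale and put
$$\tilde\xi(dx)=e^{-\alpha x/2}\xi(dx),\quad \nu=\E\tilde\xi,\quad \eta=\tilde\xi-\nu,\quad \Delta=\delta_0I-\nu,\quad \Xi=\Delta-\eta .$$
Then $\E\|\eta\|^2<\infty$ and $\hat\Delta(z)=I-\hat\mu(\alpha/2+z)$. By (B1) and (B2), $\mu(\{0\})$ has spectral radius less than $1$. Hence $d=\det\hat\Delta\in H^\infty$ has the nonzero limit $\det\Delta(\{0\})$ as $\re z\to\infty$. In particular $d(\ii\theta)\ne0$ for almost every $\theta$.

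Let $U=\sum_{n\ge0}(e^{-\alpha x}\mu(dx))^{*n}$, so that $\E\sum_ue^{-\alpha S(u)}w(S(u))\e_u=\int w\,dU\,\e_{i_0}$. The Markov renewal theorem (see \cite[Section VII.4]{Asmussen} and \cite{Cinlar}) states that $\sup_k|U|([k,k+1])<\infty$, and that
\begin{equation}\label{eq:renewal}
\int w(t-y)\,U(dy)\to\beta^{-1}\Big(\int w\,d\ell\Big)\ru\rv\qquad(t\to\infty)
\end{equation}
for every $\ell$-a.e.\ continuous scalar function $w$ with $\|w\|_{[1]}<\infty$.

\subsection{Kernels and martingale limits}

A \emph{kernel} is a centered random function $\psi$ on $\G_+$ that is a measurable function of the life and of the time. We set
$$X(\psi)=\sum_ue^{-\alpha S(u)/2}\psi_u(S(u))\,\e_u .$$
The terms are orthogonal, and
\begin{equation}\label{eq:cov}
\langle X(\psi),X(\psi')\rangle=\int\Cov[\psi(s),\psi'(s)]\,U(ds)\,\e_{i_0}.
\end{equation}
Thus the series converges in $L^2$ if $\|\psi\|_{[2]}<\infty$, and $\|X(\psi)\|_\Prob\le C\|\psi\|_{[2]}$.

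For a bounded function $g$, summing over the children of each individual and telescoping gives
\begin{multline}\label{eq:tele}
\sum_{|u|=n}e^{-\alpha S(u)/2}g(S(u))\e_u+\sum_{|u|<n}e^{-\alpha S(u)/2}(g\star\Delta)(S(u))\e_u\\
=g(0)\e_{i_0}+\sum_{|u|<n}e^{-\alpha S(u)/2}(g\star\eta_u)(S(u))\e_u .
\end{multline}

\begin{definition}
Let $\cK$ be the space of functions $h$ on $\G_+$ with $\|h\|_{[2]}<\infty$ and $h\star\Delta=0$. We call them \emph{harmonic}. For $h\in\cK$, by \eqref{eq:tele}, the martingale $\sum_{|u|=n}e^{-\alpha S(u)/2}h(S(u))\e_u$ converges in $L^2$ to
\begin{equation}\label{eq:Wh}
W(h)=h(0)\e_{i_0}+X(h\star\eta).
\end{equation}
The closed linear span in $L^2(\Prob)$ of the constants and the variables $W(h)$ is denoted by $\cH$.
\end{definition}

If $y\hat\mu(\lambda)=y$ and $\re\lambda>\alpha/2$, then $h(s)=ye^{-(\lambda-\alpha/2)s}$ is harmonic, and $W(h)$ is the limit of the familiar martingale $\sum_{|u|=n}e^{-\lambda S(u)}y\e_u$; compare \cite{KMT2}. The choice $\lambda=\alpha$, $y=\rv$ gives the variable $W\ge0$ of the law of large numbers, with $\E W=1$.

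\begin{lemma}\label{lem:star}
Let $w$ be deterministic with $\|w\|_{[1]}<\infty$, and put $M=w\star U$ and $g(s)=e^{-\alpha s/2}M(s)$. Then $\sum_ue^{-\alpha S(u)}w(S(u))\e_u=M(0)\e_{i_0}+X(g\star\eta)$.
\end{lemma}
\begin{proof}
The function $M$ is bounded and $(g\star\Delta)(s)=e^{-\alpha s/2}w(s)$. Let $n\to\infty$ in \eqref{eq:tele}. The $L^1$ norm of the first sum is at most $\E\sum_{|u|\ge n}e^{-\alpha S(u)}|w(S(u))\e_u|$, which tends to $0$.
\end{proof}

\section{Branching processes counted with characteristics}\label{sec:char}

A \emph{characteristic} is a jointly measurable random function $\Phi:\G\to\R^{1\times J}$. It may depend on $\xi$ and need not vanish at negative ages. Put
$$\varphi(x)=e^{-\alpha x/2}\Phi(x),\qquad f=\E\varphi,\qquad \varphi^\circ=\varphi-f .$$

\paragraph{Assumptions on the characteristic.} We always assume the following.
\begin{enumerate}[(CH1)]
\setlength\itemsep{0em}
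\item $\sum_{k<0}\sup_{x\in[k,k+1)}e^{-\alpha x}|\E\Phi(x)|<\infty$.
\item $\|\varphi\|_{[2]}<\infty$, and $\{|\Phi(x)|^2:|x|\le K\}$ is uniformly integrable for every $K$.
\end{enumerate}
For $\G=\Z$ and $\rho=e^\alpha$ these conditions read $\sum_{k<0}|\E\Phi(k)|\rho^{-k}<\infty$ and $\sum_k\E|\Phi(k)|^2\rho^{-k}<\infty$.

Let $m(x)=\int f(x-y)e^{\alpha y/2}U(dy)$. Then $m*\Delta=f$, and $|m(x)|\le C_Te^{\alpha x/2}$ for $x\le T$.

\begin{proposition}
The series \eqref{eq:Z} converges in $L^1$, its sum belongs to $L^2$, and
\begin{equation}\label{eq:dec}
e^{-\alpha t/2}\big(Z_t^\Phi-\E Z_t^\Phi\big)=X\big((\varphi^\circ+m*\eta)(t-\cdot)\big).
\end{equation}
\end{proposition}
\begin{proof}
The centered part of $\Phi$ contributes $X(\varphi^\circ(t-\cdot))$. For the part $\E\Phi$, apply Lemma~\ref{lem:star} with $w(s)=e^{\alpha s/2}f(t-s)$. The corresponding $g$ is $m(t-\cdot)$.
\end{proof}

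The size of the fluctuations is governed by
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{2\pi\beta}\int_\Theta\Var\Big[\hat\varphi(\ii\theta)+\hat f(\ii\theta)\hat\Delta(\ii\theta)^{-1}\hat\eta(\ii\theta)\Big]\ru\,d\theta\ \in[0,\infty].
\end{equation}
A root $\lambda$ of \eqref{eq:roots} with $\re\lambda=\alpha/2$ is called \emph{critical}. It is \emph{degenerate} if $y\hat\xi(\lambda)=y$ almost surely for some deterministic row $y\neq0$. Our main result uses two more conditions.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(S)] $\G=\Z$, or the singular part $\mu_{\rm s}$ of $\mu$ is such that $\hat\mu_{\rm s}(\alpha/2)$ has spectral radius less than $1$.
\item[(N)] No critical root is degenerate, or $\E|\hat\xi(\vartheta)|^2<\infty$ for some $\vartheta<\alpha/2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume (B1)--(B3), (CH1), (CH2), (S) and (N). Let $H_t$ be the orthogonal projection of $Z_t^\Phi$ on $\cH$, and let $s_t=e^{-\alpha t/2}\|Z_t^\Phi-H_t\|_\Prob$. Then the following holds as $t\to\infty$ in $\G$.
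\begin{enumerate}[i)]
\setlength\itemsep{0em}
\item $s_t^2\to\sigma^2\in[0,\infty]$, and $s_t\le e^{C\sqrt t}$ for large $t$.
\item If $0<\sigma^2\le\infty$, then
$$\frac{Z_t^\Phi-H_t}{s_t\,e^{\alpha t/2}}\stabto\sqrt W\cdot\cN(0,1).$$
\item If no critical root is degenerate, then $1+s_t\asymp1+\inf_{h\in\cK}\|m(t-\cdot)-h\|_2$.
\end{enumerate}
\end{theorem}

Without (S), harmonic functions are naturally defined only almost everywhere, so we average over time. For a centered random function $\chi$ on $(-\infty,T]$, \eqref{eq:cov} and Fubini's theorem give
\begin{equation}\label{eq:fub}
\int_{(T-1,T]}\|X(\chi(t-\cdot))\|_\Prob^2\,\ell(dt)=\int_{(-\infty,T]}\Var[\chi(x)]\,U\big((T-1-x,T-x]\big)\e_{i_0}\,\ell(dx)\le C\|\chi\|_2^2 .
\end{equation}
Hence, if $h\in L^2((-\infty,T])$ and $h*\Delta=0$ a.e., formula \eqref{eq:Wh} defines $W(h(t-\cdot))$ for almost every $t\le T$. Let $\cH_T$ be the closure in $L^2(\Omega\times(T-1,T])$ of the set of processes $c(t)+e^{\alpha t/2}W(h(t-\cdot))$, with such $h$ and with deterministic square integrable $c$.

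\begin{theorem}\label{thm:general}
Assume only (B1)--(B3), (CH1) and (CH2).
\begin{enumerate}[i)]
\setlength\itemsep{0em}
\item If $\sigma^2=\infty$, then $e^{-\alpha T/2}\dist(Z^\Phi,\cH_T)\to\infty$ as $T\to\infty$.
\item If $\sigma^2<\infty$, then $e^{-\alpha T/2}\dist(Z^\Phi,\cH_T)$ stays bounded. Moreover, there are a process $H^*$ that belongs to every $\cH_T$ and a set $\mathcal E$ with $\ell(\mathcal E\cap(T-1,T])\to0$ such that
$$\frac{Z_t^\Phi-H_t^*}{e^{\alpha t/2}}\stabto\sigma\sqrt W\cdot\cN(0,1)\qquad\text{as }t\to\infty,\ t\notin\mathcal E .$$
For $\G=\Z$ the set $\mathcal E$ is bounded above, so there are no exceptional times.
\item Let $\G=\R$ and let $\Phi$ have c\`adl\`ag paths. Suppose that
\begin{enumerate}[(a)]
\item $\int(1+|\theta|)^{p}\,|\hat f(\ii\theta)\hat\Delta(\ii\theta)^{-1}|^2d\theta<\infty$ for some $p>1$, or
\item $\mu$ has no singular continuous part and $\inf_\theta|d(\ii\theta)|>0$.
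\end{enumerate}
Then $\sigma^2<\infty$, and ii) holds with $\mathcal E=\emptyset$ and $H^*_t\in\cH$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\hat\mu(\vartheta)<\infty$ for some $\vartheta<\alpha/2$. By Lemma~\ref{lem:synth} below, the elements of $\cH_T$ are then, up to a deterministic term, limits of finite sums $\sum t^ke^{\lambda t}W_{\lambda,k}$ over roots with $\re\lambda>\alpha/2$, where the $W_{\lambda,k}$ are martingale limits. If (S) holds too, there are finitely many such roots, and $\cH$ is the finite-dimensional space spanned by the constants and the $W_{\lambda,k}$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Law of large numbers for deterministic weights}

\begin{lemma}\label{lem:lln}
Let $w_n$ be deterministic with $\sup_n\|w_n\|_{[1]}<\infty$, and suppose that $(w_n\star U)(s)\to a\rv$ for every $s\in\G_+$. Then $\sum_ue^{-\alpha S(u)}w_n(S(u))\e_u\to aW$ in $L^2$.
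\end{lemma}
\begin{proof}
Put $g_n(s)=e^{-\alpha s/2}((w_n\star U)(s)-a\rv)$. By Lemma~\ref{lem:star} and \eqref{eq:Wh}, the difference of the two sides is $g_n(0)\e_{i_0}+X(g_n\star\eta)$. We have $g_n\to0$ pointwise and $|g_n(s)|\le Ce^{-\alpha s/2}$. Now use \eqref{eq:cov} and dominated convergence.
\end{proof}

\subsection{Central limit theorem for centered kernels}

We call a sequence of kernels $(\psi_n)$ \emph{escaping} if $\sup_n\|\psi_n\|_{[2]}<\infty$, if $\sup_{s\le K}\E|\psi_n(s)|^2\to0$ for every $K$, and if
\begin{equation}\label{eq:ui}
\lim_{A\to\infty}\ \sup_n\sum_{k\ge0}\ \sup_{s\in[k,k+1)}\E\big[|\psi_n(s)|^2;\,|\psi_n(s)|>A\big]=0 .
\end{equation}
A family indexed by $t$ is escaping if it is so along every sequence $t_n\to\infty$. The property is preserved by sums, by bounded scalar factors and by taking real parts. By \eqref{eq:cov} and the Cauchy--Schwarz inequality,
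\begin{equation}\label{eq:weak}
\langle X(\psi_n),X(\psi)\rangle\to0\qquad\text{if $(\psi_n)$ is escaping and }\|\psi\|_{[2]}<\infty .
\end{equation}

\begin{lemma}\label{lem:esc}
The family $\varphi^\circ(t-\cdot)$ is escaping. Let $\eta'$ be a centered random measure, determined by the life, with $\E\|\eta'\|^2<\infty$. If deterministic functions $\gamma_n$ are bounded in $\|\cdot\|_{[2]}$ and tend to $0$ locally uniformly, then $(\gamma_n\star\eta')$ is escaping.
\end{lemma}
\begin{proof}
The first claim follows from (CH2) by dominated convergence. For the second, boundedness follows from \eqref{eq:mink}, and local decay from dominated convergence. Since $|\gamma_n\star\eta'|\le C\|\eta'\|$, applying \eqref{eq:mink} pathwise bounds the sum in \eqref{eq:ui} by $C\,\E[\|\eta'\|^2;\,C\|\eta'\|>A]$.
\end{proof}

\begin{theorem}\label{thm:clt}
Let $(\psi_n)$ be an escaping sequence of real kernels with $(\Var[\psi_n]\star U)(s)\to a\rv$ for every $s\in\G_+$. Then $X(\psi_n)\stabto\sqrt{aW}\cdot\cN(0,1)$.
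\end{theorem}
\begin{proof}
Enumerate the Ulam--Harris tree so that parents precede their children, and let $\mathcal G_k$ be generated by the first $k$ lives. The terms of $X(\psi_n)$ are martingale differences for this filtration, which does not depend on $n$. Their conditional variances add up to $\sum_ue^{-\alpha S(u)}\Var[\psi_n](S(u))\e_u$. This tends to $aW$ by Lemma~\ref{lem:lln}. The expectation of the conditional Lindeberg sum at level $\varepsilon$ is at most
$$C\sum_{k\ge0}\ \sup_{s\in[k,k+1)}\E\big[|\psi_n(s)|^2;\,|\psi_n(s)|>\varepsilon e^{\alpha k/2}\big].$$
The terms with $k\le K$ tend to $0$, and by \eqref{eq:ui} the rest is uniformly small for large $K$. Truncate the series after $k_n\uparrow\infty$ terms, so that the variance of the omitted part tends to $0$. For martingale arrays with nested $\sigma$-fields, the conditional Lindeberg condition and convergence in probability of the conditional variance to $V$ imply stable convergence to $\sqrt V\cdot\cN(0,1)$ \cite[Corollary 3.1]{HH}. This proves the claim.
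\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{lem:smooth}
Assume (S). Let $\Delta'$ be a finite complex measure with the same singular part as $\Delta$ with respect to $\ell$. There are a finite measure $Q$, invertible among the finite measures on $\G_+$, and a measure $\kappa$ with a continuous $\ell$-density of finite $[1]$-norm, such that $\Delta'*Q=\delta_0I-\kappa$. Moreover, the following holds.
\begin{enumerate}[i)]
\setlength\itemsep{0em}
\item Let $\gamma\in L^2(\G_+)$ satisfy $\gamma\star\Delta'=F$ a.e., where $\|F\|_{[2]}<\infty$. Then $\gamma$ has exactly one bounded version that satisfies this equation everywhere. For this version,
\begin{equation}\label{eq:reg}
\gamma=F\star Q+\gamma\star\kappa,\qquad\|\gamma\|_{[2]}\le C(\|F\|_{[2]}+\|\gamma\|_2).
\end{equation}
If $\gamma_n\to0$ weakly in $L^2$, then $\gamma_n\star\kappa\to0$ locally uniformly. The same statements hold on $\G$, and with $*$ in place of $\star$.
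\item If $\G=\R$, then $\hat\Delta'(z)^{-1}$ is bounded on $\{\re z\ge0,\ |\im z|\ge\theta_0\}$ for some $\theta_0$.
\item If $w_n$ is bounded in $\|\cdot\|_{[1]}$ and tends to $0$ locally uniformly on $\G_+$, then for every $s\in\G_+$
$$(w_n\star U)(s)-\beta^{-1}\Big(\int_{\G_+}w_n\,d\ell\Big)\ru\rv\to0 .$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $\G=\Z$ take $Q=\delta_0I$. For $\G=\R$ write $\delta_0I-\Delta'=\nu_1+\nu_2$, where $\nu_1$ has a continuous density with compact support in $(0,\infty)$. By (S) we can arrange that the matrix of the total variations of the entries of $\nu_2$ has spectral radius less than $1$. Take $Q=\sum_{n\ge0}\nu_2^{*n}$ and $\kappa=\nu_1*Q$.

i) Convolving the equation with $Q$ gives the identity in \eqref{eq:reg} a.e., and everywhere if the equation holds everywhere. The right-hand side is defined at every point and does not depend on the version of $\gamma$. If we take it as the version, the identity holds everywhere, and convolving with $Q^{-1}$ gives back the equation. Young's inequality for sequences gives $\|\gamma\star\kappa\|_{[2]}\le C\|\gamma\|_2$. The translates of the density of $\kappa$ by a compact set form a compact subset of $L^2$, which gives the locally uniform convergence.

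ii) We have $\hat\Delta'\hat Q=I-\hat\kappa$. By the Riemann--Lebesgue lemma, $\hat\kappa(z)\to0$ as $|\im z|\to\infty$, uniformly in $\re z\ge0$.

iii) Take $\Delta'=\Delta$, and let a subscript $\alpha$ denote multiplication by $e^{-\alpha x/2}$. From $U*\Delta_\alpha=\delta_0I$ we get $U=Q_\alpha+U*\kappa_\alpha$. The first measure is finite. By \eqref{eq:renewal}, the second has a bounded density that converges to $\beta^{-1}\ru\rv\hat\kappa(\alpha/2)$. This limit equals $\beta^{-1}\ru\rv$, because $\rv\hat\Delta(\alpha/2)=0$. The claim follows.
\end{proof}

Under (S) we always use the versions given by i). Thus $\cK$ is a closed subspace of $L^2(\G_+)$, on which $\|\cdot\|_2$ and $\|\cdot\|_{[2]}$ are equivalent.

\subsection{Harmonic functions and degenerate roots}

\begin{lemma}\label{lem:synth}
Let $\Delta'$ be a complex measure with $\int e^{\varepsilon x}|\Delta'|(dx)<\infty$ for some $\varepsilon>0$, and with $\det\Delta'(\{0\})\neq0$. Consider the solutions $h\in L^2(\G_+)$ of $h\star\Delta'=0$. Those that are finite sums $\sum_zp_z(s)e^{-zs}$, with polynomials $p_z$, $\re z>0$ and $\det\hat\Delta'(z)=0$, are dense among all solutions. If there are only finitely many such $z$, every solution has this form.
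\end{lemma}
\begin{proof}
For $a\in H^\infty$, let $h\mapsto h\star a$ be the transpose of the operator on $L^2(\G_+)$ that multiplies Laplace transforms by $a$. This agrees with the earlier notation when $a$ is the transform of a scalar measure. Let $d'=\det\hat\Delta'$. Multiplying the equation by the adjugate matrix gives $h\star d'=0$.

The function $d'$ continues analytically across the imaginary axis and has a nonzero limit at $+\infty$. So its inner factor is a Blaschke product $\mathsf b$. By Beurling's theorem, multiplication by the outer factor has dense range, and hence $h\star\mathsf b=0$. Write $\mathsf b=\mathsf b_N\mathsf c_N$, where $\mathsf b_N$ consists of the first $N$ factors. Then $h\star\mathsf c_N$ is a solution that is annihilated by $\mathsf b_N$, so it has the stated form. Since $\mathsf c_N\to1$ boundedly and pointwise, $h\star\mathsf c_N\to h$ weakly. The weak closure of a subspace is its norm closure. If $\mathsf b$ is finite, we can take $\mathsf c_N=1$.
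\end{proof}

The next lemma removes degenerate roots.

\begin{lemma}\label{lem:red}
Assume (S) and (N). Then $\Xi=B*\Xi'$, where $B$ is a deterministic finite complex measure and $\Xi'$ is a function of $\xi$ with $\E\|\Xi'\|^2<\infty$, such that:
\begin{enumerate}[i)]
\setlength\itemsep{0em}
\item $\Delta'=\E\Xi'$ has the same singular part as $\Delta$;
\item $\E|y\hat\Xi'(\ii\theta)|^2\ge c|y|^2$ for all rows $y$ and all $\theta$;
\item $h\mapsto h\star B$ maps $\cK$ onto $\cK'=\{h':\|h'\|_{[2]}<\infty,\ h'\star\Delta'=0\}$.
\end{enumerate}
If no critical root is degenerate, then $B=\delta_0I$.
\end{lemma}
\begin{proof}
By continuity, compactness and Lemma~\ref{lem:smooth}~ii), property ii) follows from i) as soon as no $y\neq0$ and $\theta$ satisfy $y\hat\Xi'(\ii\theta)=0$ a.s. This settles the case without degenerate roots.

Otherwise $\E(\int e^{\varepsilon x}|\Xi|(dx))^2<\infty$ for some $\varepsilon\in(0,1)$. Then $d$ is analytic in $\re z>-\varepsilon$. By Lemma~\ref{lem:smooth}~ii) it has finitely many zeros in $\re z\ge0$. Suppose that $y\hat\Xi(z_0)=0$ a.s., with $|y|=1$ and $\re z_0=0$, and let $\Pi=y^*y$. The scalar measure $\mathsf a=\delta_0+e^{z_0x}\one_{\{x>0\}}\ell(dx)$ has a finite convolution inverse. The transform of this inverse is
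$$q(z)=1-e^{z_0-z}\quad(\G=\Z),\qquad q(z)=\frac{z-z_0}{z-z_0+1}\quad(\G=\R).$$
Put $\Xi_1=(I-\Pi)\Xi+\mathsf a*\Pi\Xi$. Since $\Pi\hat\Xi(z_0)=0$, the measure $\Xi_1-\Xi$ has the $\ell$-density
$$\int_{[0,x)}e^{z_0(x-x')}\Pi\,\Xi(dx')=-\int_{[x,\infty)}e^{z_0(x-x')}\Pi\,\Xi(dx').$$
So $\Xi_1$ satisfies the same exponential moment bound as $\Xi$, and it has the same singular part and the same atom at $0$. Also $\hat\Xi=(I-\Pi+q\Pi)\hat\Xi_1$, whence $\det\E\hat\Xi_1=d/q$. This function has one zero less on the imaginary axis, counted with multiplicity. After finitely many such steps we reach a measure $\Xi'$ with properties i) and ii).

The resulting $B$ is finite, and its convolution inverse on $\G_+$ has polynomial growth. Clearly $\cK\star B\subseteq\cK'$. By Lemma~\ref{lem:synth}, every $h'\in\cK'$ decays exponentially. Hence $h=h'\star B^{-1}$ is well defined, belongs to $\cK$, and satisfies $h\star B=h'$.
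\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

We describe the plan first. The remainder $Z_t^\Phi-H_t$ is generated by a solution $\gamma_t$ of a renewal equation. After normalization, every weak limit of $\gamma_t$ is harmonic. Since the remainder is orthogonal to $\cH$, that limit must vanish. The variance is therefore carried by individuals born late, and Theorem~\ref{thm:clt} applies.

Take $B,\Xi',\Delta',\cK'$ from Lemma~\ref{lem:red}, and put $\eta'=\Delta'-\Xi'$ and $g_t=m(t-\cdot)\star B$. Then
$$g_t\star\Delta'=f(t-\cdot),\qquad g_t\star\eta'=(m*\eta)(t-\cdot),\qquad \hat\Delta'^{-1}\hat\eta'=\hat\Delta^{-1}\hat\eta\ \text{ a.e.},$$
and $\cH$ is the closed span of the constants and the variables $X(h\star\eta')$, $h\in\cK'$. In Steps 1--4 we drop the primes.

Let $R_t=e^{-\alpha t/2}(Z_t^\Phi-H_t)$. It is real, because $\cH$ is closed under conjugation. By \eqref{eq:dec}, for every $\gamma\in g_t+\cK$ the variable $X(\varphi^\circ(t-\cdot)+\gamma\star\eta)$ differs from $R_t$ by an element of $\cH$. Hence \eqref{eq:mink} and \eqref{eq:reg} give
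\begin{equation}\label{eq:upper}
s_t\le C(1+\|\gamma\|_2)\qquad\text{for all }\gamma\in g_t+\cK .
\end{equation}
For $t\ge1$ we can choose $\gamma_t\in g_t+\cK$ such that
\begin{equation}\label{eq:choice}
\|X(\psi_t)-R_t\|_\Prob\le1/t,\qquad\text{where }\psi_t=\varphi^\circ(t-\cdot)+\gamma_t\star\eta .
\end{equation}
The space $\cK_0=\{h\in\cK:X(h\star\eta)=0\}$ is closed, so we may also require that $\gamma_t\perp\cK_0$ in $L^2(\G_+)$. Put $b_t=1+\|\gamma_t\|_2$ and $\bar\gamma_t=\gamma_t/b_t$. By \eqref{eq:reg}, $\|\bar\gamma_t\|_{[2]}\le C$.

\paragraph{Step 1: $\bar\gamma_t\to0$ locally uniformly.}
Suppose that $\bar\gamma_t\to h$ weakly in $L^2(\G_+)$ along a sequence $t\to\infty$. The functions $\bar\gamma_t\star\Delta=f(t-\cdot)/b_t$ are bounded and tend to $0$ locally uniformly. Hence $h\in\cK$, and by Lemma~\ref{lem:smooth}~i), $\bar\gamma_t\to h$ locally uniformly. By Lemma~\ref{lem:esc}, the sequence $\psi_t/b_t-h\star\eta$ is escaping. So \eqref{eq:weak} gives
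$$\langle X(\psi_t)/b_t,\,X(h\star\eta)\rangle\to\|X(h\star\eta)\|_\Prob^2 .$$
The left-hand side tends to $0$ by \eqref{eq:choice}, since $R_t\perp\cH$. Thus $h\in\cK_0$. As also $h\perp\cK_0$, we get $h=0$. Every sequence has a weakly convergent subsequence, so the claim follows. In particular, $(\psi_t/b_t)$ is escaping.

\paragraph{Step 2: $b_t\le C(1+s_t)$ for large $t$.}
Extend $\bar\gamma_t$ by $0$ to $\G$. Plancherel's theorem and Lemma~\ref{lem:red}~ii) give
$$c\|\bar\gamma_t\|_2^2\le\E\int_\G|\bar\gamma_t\star\Xi|^2\,d\ell .$$
By Minkowski's inequality, the integral over $s<0$ is at most $\E\big(\int\|\bar\gamma_t\one_{[0,y)}\|_2\,|\Xi|(dy)\big)^2$. This tends to $0$ by Step 1 and dominated convergence. On $\G_+$ we have $\bar\gamma_t\star\Xi=f(t-\cdot)/b_t-\bar\gamma_t\star\eta$. Apply Lemma~\ref{lem:smooth}~iii) to $\Var[\bar\gamma_t\star\eta]$ at $s=0$. Since $\ru$ is positive,
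$$\E\int_{\G_+}|\bar\gamma_t\star\eta|^2d\ell\le C\|X(\bar\gamma_t\star\eta)\|_\Prob^2+o(1)\le C(1+s_t)^2/b_t^2+o(1).$$
Altogether $\|\gamma_t\|_2^2\le C(1+s_t)^2+o(b_t^2)$, which is the claim. Together with \eqref{eq:upper}, it proves part iii) of the theorem.

\paragraph{Step 3: $s_t^2\to\sigma^2$.}
Suppose that $s_t$ is bounded along a sequence $t\to\infty$. By Step 2, the functions $x\mapsto\gamma_t(t-x)\one_{\{x\le t\}}$ then have a weak limit point $r\in L^2(\G)$, and $r*\Delta=f$. So $\hat f\hat\Delta^{-1}\in L^2(\Theta)$ and $\sigma^2<\infty$. This proves the claim when $\sigma^2=\infty$.

Now let $\sigma^2<\infty$ and put $\hat r=\hat f\hat\Delta^{-1}$. By Lemma~\ref{lem:red}~ii), $c|\hat r|^2\le|\hat f|^2+\E|\hat r\hat\eta|^2$. So $\hat r$ is the transform of some $r\in L^2(\G)$. By Lemma~\ref{lem:smooth}~i) we may assume that $\|r\|_{[2]}<\infty$ and that $r*\Delta=f$ everywhere. Then $r(t-\cdot)\in g_t+\cK$, so $s_t$ and $b_t$ are bounded. Put $\chi=\varphi^\circ+r*\eta$. Lemma~\ref{lem:smooth}~iii) and Plancherel's theorem give
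$$\|X(\chi(t-\cdot))\|_\Prob^2\to\beta^{-1}\int\Var[\chi]\,\ru\,d\ell=\sigma^2 .$$
We have $\psi_t=\chi(t-\cdot)+h_t\star\eta$, where $h_t=\gamma_t-r(t-\cdot)$ is bounded in $\cK$. It remains to show that $X(h_t\star\eta)\to0$ in $L^2$.

Let $\check h_t(x)=h_t(t-x)\one_{\{x\le t\}}$. Every weak limit point of $\check h_t$ solves $h*\Delta=0$ in $L^2(\G)$. It therefore vanishes, because $\hat\Delta(\ii\theta)$ is invertible a.e. Since $\check h_t=\check h_t*\kappa$ on $(-\infty,t]$, it follows that $\check h_t\to0$ locally uniformly on $\G$. Thus $\check h_t*\eta$ is bounded in $\|\cdot\|_{[2]}$, and $\E|\check h_t*\eta|^2\to0$ locally uniformly. As $\|\chi\|_{[2]}<\infty$, \eqref{eq:cov} and the Cauchy--Schwarz inequality yield $\langle X(\chi(t-\cdot)),X(h_t\star\eta)\rangle\to0$. By \eqref{eq:choice}, also $\langle X(\psi_t),X(h_t\star\eta)\rangle\to0$. Subtracting gives $\|X(h_t\star\eta)\|_\Prob\to0$.

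\paragraph{Step 4: the central limit theorem.}
Let $\sigma^2>0$. By Steps 2 and 3, $1/s_t$ and $b_t/s_t$ are bounded for large $t$. Hence $\bar\psi_t=\re\psi_t/s_t$ is escaping, and $\|X(\bar\psi_t)-R_t/s_t\|_\Prob\to0$. Put $w_t=\Var[\bar\psi_t]$. By \eqref{eq:cov}, $(w_t\star U)(0)\e_{i_0}\to1$. Lemma~\ref{lem:smooth}~iii) at $s=0$ then shows that $\beta^{-1}\int w_t\ru\,d\ell\to1$. The same lemma now gives $(w_t\star U)(s)\to\rv$ for every $s$. Part ii) follows from Theorem~\ref{thm:clt}.

\paragraph{Step 5: the upper bound.}
We return to the original $\Delta$, $\eta$ and $\cK$, for which \eqref{eq:upper} holds with $g_t=m(t-\cdot)$. We claim that for every small $\varepsilon>0$ there is $a\in[\varepsilon,2\varepsilon]$ such that
\begin{equation}\label{eq:line}
\sup_\theta|\hat\Delta(a+\ii\theta)^{-1}|\le e^{C/\varepsilon}.
\end{equation}
By Lemma~\ref{lem:smooth}~ii), or by periodicity if $\G=\Z$, it suffices to bound $1/|d(a+\ii\theta)|$ for $|\theta|\le\theta_0$. In both cases regard $d$ as a bounded analytic function on the half-plane. Write $d=\mathsf b\,d_0$, where $\mathsf b$ is the Blaschke product of all its zeros $z_j$, and put $a_j=\re z_j$. The function $\log(\|d\|_\infty/|d_0|)$ is nonnegative and harmonic. By Harnack's inequality it is at most $C/a$ at $a+\ii\theta$. Next,
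$$-\log|\mathsf b(z)|=\frac12\sum_j\log\Big(1+\frac{4a\,a_j}{|z-z_j|^2}\Big),\qquad z=a+\ii\theta .$$
By the Blaschke condition $\sum_ja_j/(1+|z_j|^2)<\infty$, the zeros with $|z_j|>2\theta_0+2$ contribute $O(1)$. The other zeros satisfy $\sum a_j<\infty$, and each contributes at most $\log\frac{a+a_j}{|a-a_j|}$, whatever $\theta$ is. The average of this logarithm over $a\in[\varepsilon,2\varepsilon]$ is at most $Ca_j/\varepsilon$, because $\sup_{x>0}\int_x^{2x}\log\frac{y+1}{|y-1|}\,dy<\infty$. This proves \eqref{eq:line}.

By (CH1) and (CH2), $f_a(x)=e^{-ax}f(x)$ is bounded in $L^2$ for $0<a\le\alpha/2$. Let $r_a\in L^2(\G)$ have the transform $\hat f_a(\ii\theta)\hat\Delta(a+\ii\theta)^{-1}$, and put $r(x)=e^{ax}r_a(x)$. Then $r*\Delta=f$ a.e., and $\|r(t-\cdot)\|_2\le Ce^{2\varepsilon t+C/\varepsilon}$. A version of $r(t-\cdot)$ belongs to $m(t-\cdot)+\cK$. Take $\varepsilon=t^{-1/2}$ and apply \eqref{eq:upper}. This completes the proof of Theorem~\ref{thm:main}.\qed

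\subsection{Proof of Theorem \ref{thm:general}}

Let $\mathsf d$ and $\adj\Delta$ be the determinant and the adjugate of $\Delta$ with respect to convolution, so that $\hat{\mathsf d}=d$. Note that $\sigma^2<\infty$ if and only if $\hat f\hat\Delta^{-1}\hat\eta\in L^2(\Omega\times\Theta)$.

\paragraph{Part i).} Suppose that the rescaled distance is bounded along a sequence $T_n\to\infty$. By \eqref{eq:dec}, there are $h_n\in L^2((-\infty,T_n])$ with $h_n*\Delta=0$ such that the left-hand side of \eqref{eq:fub} is bounded for $T=T_n$ and $\chi=\varphi^\circ+(m-h_n)*\eta$. By \eqref{eq:renewal}, there is $K$ such that all entries of $U((s-1,s])$ are at least $c$ for $s\ge K$. Hence $Y_n=((m-h_n)*\eta)\one_{(-\infty,T_n-K]}$ is bounded in $L^2(\Prob\otimes\ell)$. On $(-\infty,T_n-K]$ we have $Y_n*\mathsf d=f*\adj\Delta*\eta$. A weak limit point $Y$ satisfies this equation on $\G$. So $\hat f\hat\Delta^{-1}\hat\eta=\hat Y$ is square integrable, and $\sigma^2<\infty$.

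\paragraph{Part ii).} Let $Y\in L^2(\Prob\otimes\ell)$ have the transform $\hat f\hat\Delta^{-1}\hat\eta$. It is real and centered. Put $\chi=\varphi^\circ+Y$ and
$$H^*_t=\E Z_t^\Phi+e^{\alpha t/2}X\big((m*\eta-Y)(t-\cdot)\big).$$
By \eqref{eq:fub} this is defined for a.e.\ $t$, and by \eqref{eq:dec}, $Z_t^\Phi-H_t^*=e^{\alpha t/2}X(\chi(t-\cdot))$.

We first show that $H^*\in\cH_T$. Let $O_k$ be the outer function with boundary modulus $\min(1,k|d|)$ and $O_k(1)>0$. Since $\log|d|$ is integrable for the harmonic measure at $1$, we have $O_k(1)\to1$. As $|O_k|\le1$, it follows that $O_k\to1$ in $L^2$ of that measure. So the Fourier multipliers $P_k$ with symbols $O_k$ converge strongly to the identity on $L^2(\G)$. Because $O_k\in H^\infty$, the restriction of $P_kg$ to $(-\infty,T]$ depends only on the restriction of $g$. Thus $P_k$ acts on $L^2((-\infty,T])$, and it commutes there with convolution by finite measures on $\G_+$.

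The matrix $O_k\hat\Delta^{-1}$ is bounded on the imaginary axis. Hence $O_k\hat f\hat\Delta^{-1}$ is the transform of some $r_k\in L^2(\G)$. Put $h_k=P_km-r_k$. Then $h_k*\Delta=P_kf-P_kf=0$, and
$$h_k*\eta=P_k(m*\eta-Y)\to m*\eta-Y\qquad\text{in }L^2(\Omega\times(-\infty,T]).$$
By \eqref{eq:fub}, $H^*\in\cH_T$. The same inequality gives $\dist(Z^\Phi,\cH_T)\le Ce^{\alpha T/2}\|\chi\|_2$.

Now choose $\chi_j$ with $\|\chi-\chi_j\|_2\le2^{-j}$, each a finite sum of products of a real centered square integrable vector, determined by the life, and the indicator of a bounded interval. Then $\chi_j(t-\cdot)$ is escaping. By \eqref{eq:renewal} and Theorem~\ref{thm:clt},
$$X(\chi_j(t-\cdot))\stabto\sigma_j\sqrt W\cdot\cN(0,1),\qquad\sigma_j^2=\beta^{-1}\int\Var[\chi_j]\,\ru\,d\ell ,$$
and $\sigma_j\to\sigma$ by Plancherel's theorem. By \eqref{eq:renewal} again, there are integers $T_j\uparrow\infty$ such that $\|X((\chi_j-\chi_k)(t-\cdot))\|_\Prob\le C2^{-k}$ for all $k\le j$ and $t\ge T_j$. Let $\mathcal E$ consist of those $t\in(T_j,T_{j+1}]$, $j\ge1$, for which $\|X((\chi-\chi_j)(t-\cdot))\|_\Prob^2$ exceeds $2^{-j}$ or is undefined. By \eqref{eq:fub}, a unit interval inside $(T_j,T_{j+1}]$ meets $\mathcal E$ in measure at most $C2^{-j}$. For every $k$,
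$$\limsup_{t\to\infty,\ t\notin\mathcal E}\|X((\chi-\chi_k)(t-\cdot))\|_\Prob\le C2^{-k}.$$
Letting $k\to\infty$ gives the stable convergence.

\paragraph{Part iii).} By (CH2), $f$ is c\`adl\`ag. In both cases $\hat f\hat\Delta^{-1}$ is the transform of a c\`adl\`ag function $r$ with $\|r\|_{[2]}<\infty$. In case (a) this is the Sobolev embedding, applied on unit intervals. In case (b) we use the Wiener--Pitt theorem \cite{WP}: a finite measure on $\R$ without singular continuous part, whose Fourier transform is bounded away from zero, is invertible. It applies to $\mathsf d$, and we take $r=f*\adj\Delta*\mathsf d^{-1}$.

By right continuity, $r*\Delta=f$ everywhere. Hence $(m-r)(t-\cdot)\in\cK$ for every $t$, and the choice $Y=r*\eta$ gives $H_t^*\in\cH$. By Lemma~\ref{lem:esc}, $\chi(t-\cdot)$ is escaping. The function $\Var[\chi]$ is c\`adl\`ag with finite $[1]$-norm. So \eqref{eq:renewal} and Theorem~\ref{thm:clt} apply directly to $\chi$.\qed

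\subsection{Applications}

\begin{example}[Galton--Watson processes]
Let $\xi=L\delta_1$, where $A=\E L$ is positively regular with spectral radius $\rho>1$, and $L$ has finite second moments. Then $\alpha=\log\rho$, and (B1)--(B3), (S) and (N) hold. The conditions of \cite{KSH} on the characteristic imply (CH1) and (CH2).

In the notation of \cite{KSH}, the harmonic functions are $s\mapsto\rho^{s/2}y\pi^{(1)}A_1^{-s}$. So $\cH$ is spanned by the constants and the coordinates of $W^{(1)}$, and it contains the centering $C_n=\mathrm x_1A_1^nW^{(1)}+\mathrm x_2A_2^nZ_0$ used there. The decomposition in \cite[Section 5]{KSH} writes $Z_n^\Phi-C_n$, up to a deterministic term $o(\rho^{n/2})$, as a process with a centered characteristic. Its variance is asymptotic to $\sigma^2\rho^n$ or to $\sigma_l^2n^{2l+1}\rho^n$, and any fixed number of initial generations carries a vanishing fraction of it. Since $\cH$ is finite-dimensional, the projection of $Z_n^\Phi-C_n$ on $\cH$ is negligible on this scale. For real $\Phi$, Theorem~\ref{thm:main} therefore gives both limit laws of the main theorem of \cite{KSH}.
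\end{example}

\begin{example}[Other normalizations]\label{ex:norm}
Let $D(\zeta)=1-\sum_{x\ge1}c_x\zeta^x$ be an outer function in the unit disc with real summable coefficients. Put $\nu^\pm(x)=\max(\pm c_x,0)+\one_{\{x=1\}}$, and choose $\rho>1$ with $\sum_x(\nu^+(x)+\nu^-(x))\rho^{-x/2}=1$. Take $\G=\Z$ and $J=2$. Let all $\xi_{ij}(\{x\})$ be independent Poisson variables, with mean $\rho^{x/2}\nu^+(x)$ if $i=j$ and $\rho^{x/2}\nu^-(x)$ otherwise. Then (B1)--(B3) hold with $\alpha=\log\rho$, and no root is degenerate.

Let $y=(1,-1)$, so that $y\hat\Delta(z)=D(e^{-z})y$. Since $D$ is outer, Beurling's theorem shows that all harmonic functions take values in $\C\cdot(1,1)$. Let $F(\zeta)=\sum_{k\ge0}F_k\zeta^k\in H^2$ have real coefficients, and take $\Phi(k)=\rho^{k/2}F_k\,y\,\one_{\{k\ge0\}}$. Then $m(k)=a_ky$, where $\sum_ka_k\zeta^k=F(\zeta)/D(\zeta)$. This is orthogonal to all harmonic functions, so Theorem~\ref{thm:main}~iii) gives
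$$1+s_n^2\asymp1+\sum_{k\le n}a_k^2 .$$
\begin{enumerate}[i)]
\setlength\itemsep{0em}
\item Let $F=1$ and $D=(1-\zeta)^b$ with $b>0$. Then $s_n^2\asymp n^{2b-1}$ for $b>\frac12$, and $s_n^2\asymp\log n$ for $b=\frac12$. For $b<\frac12$, $s_n$ is bounded, although $\alpha/2$ is a critical root.
\item Let $D=1-\zeta$ and $F=(1-\zeta)^{-b}$ with $0<b<\frac12$. This is a Galton--Watson process with mean matrix $\left(\begin{smallmatrix}6&3\\3&6\end{smallmatrix}\right)$, and $s_n^2\asymp n^{1+2b}$. So the dichotomy fails already in the model of \cite{KSH}, once the growth condition on $\E\Phi$ is relaxed to (CH2).
\item Let $F=1$ and $D=\exp(1-(1-\zeta)^{-b})$ with $0<b<1$. This function is outer and smooth on the closed disc. If $s_n\le\exp(Cn^{p})$ with $0<p<1$, then $1/D(\zeta)\le\exp(C'(1-\zeta)^{-p/(1-p)})$ for $\zeta\in(0,1)$. This forces $p\ge b/(1+b)$. Letting $b\to1$, we see that the exponent $1/2$ in Theorem~\ref{thm:main}~i) cannot be lowered.
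\end{enumerate}
\end{example}

\begin{example}[Condition (N) cannot be dropped]
Let $\G=\Z$ and $J=2$. For $k\ge2$ put $L_k=(k!)^2$, $N_k=4^{L_k}$ and $p_k=N_k^{-2}/k!$. Every individual has two children of its own type at age $1$. With probability $p=\frac12-\sum_kp_kN_k(\frac12+2^{-L_k})$ it has two more children of each type at age $1$. Independently, take disjoint events $A_k$ of probability $p_k$ and an independent fair sign $\epsilon$. On $A_k$ the individual also has $2N_k$ children at age $1$ and $2^{L_k}N_k$ children at age $L_k$. If $\epsilon=1$, the first batch has the parent's type and the second has the other type. If $\epsilon=-1$, it is the reverse.

Then (B1)--(B3) hold with $\alpha=\log4$. With $y=(1,-1)$,
$$y\tilde\xi=\Big(\delta_1+\epsilon\sum_kN_k\one_{A_k}(\delta_1-\delta_{L_k})\Big)y ,$$
so $\alpha/2$ is a degenerate root. For $\Phi(x)=y\one_{\{x=0\}}$ we get $m(x)=y\one_{\{x\ge0\}}$ and
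\begin{equation}\label{eq:ex}
(m*\eta)(x)=\epsilon\sum_kN_k\one_{A_k}\one_{\{1\le x<L_k\}}\,y .
\end{equation}
As in Example~\ref{ex:norm}, harmonic functions $h$ take values in $\C\cdot(1,1)$. So $h\star\eta$ does not depend on $\epsilon$, and $H_n=\E Z_n^\Phi$ by \eqref{eq:cov} and \eqref{eq:dec}. The numbers $(1,1)U(\{s\})\e_{i_0}$, $s\ge0$, lie between two positive constants. Hence $s_n^2\asymp\sum_j\min(L_j,n)/j!$.

Take $n=L_k$. Then $s_n^2\asymp k!$, and the terms of \eqref{eq:ex} with index other than $k$ contribute a variance $O((k-1)!)$. The term with index $k$ contributes nothing unless $A_k$ occurs for an individual born by time $n$. This has probability $O(4^np_k)$, which tends to $0$. Therefore $(Z_n^\Phi-H_n)/(s_n2^n)\to0$ in probability along $n=L_k$, and Theorem~\ref{thm:main}~ii) fails.
\end{example}

\begin{example}[Two incommensurable ages]
Let $J=1$ and $\Phi=\one_{[0,\infty)}$. Suppose that (B3) holds and that $\mu=a\delta_1+b\delta_\tau$, with $a>1$, $b>0$ and $\tau>0$ irrational. There are $\theta_n\to\infty$ with $e^{\ii\theta_n}\to1$ and $e^{\ii\tau\theta_n}\to1$. By Hurwitz's theorem, \eqref{eq:roots} thus has infinitely many roots with real parts tending to $\alpha$. So the finiteness assumption of \cite{KKM} fails, and so does (S). For small $b$ we have $ae^{-\alpha/2}>1+be^{-\tau\alpha/2}$, and hence $\inf_\theta|d(\ii\theta)|>0$. Theorem~\ref{thm:general}~iii) then gives a central limit theorem for the total number of births, at all times, with normalization $e^{\alpha t/2}$.
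\end{example}

\begin{thebibliography}{99}
\setlength\itemsep{0em}
\bibitem{Asmussen} S.~Asmussen. \emph{Applied Probability and Queues}. Second edition, Springer, 2003.
\bibitem{Athreya} K.~B. Athreya. Limit theorems for multitype continuous time Markov branching processes I, II. \emph{Z. Wahrsch. Verw. Gebiete} 12:320--332 and 13:204--214, 1969.
\bibitem{Cinlar} E.~\c{C}inlar. Markov renewal theory. \emph{Adv. in Appl. Probab.} 1:123--187, 1969.
\bibitem{Duren} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.
\bibitem{HH} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners. Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} 52:1538--1606, 2024.
\bibitem{Jagers} P.~Jagers. General branching processes as Markov fields. \emph{Stochastic Process. Appl.} 32:183--212, 1989.
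\bibitem{Janson04} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110:177--245, 2004.
\bibitem{Janson18} S.~Janson. Asymptotics of fluctuations in Crump--Mode--Jagers processes: the lattice case. \emph{Adv. in Appl. Probab.} 50(A):141--171, 2018.
\bibitem{JN} S.~Janson and R.~Neininger. The size of random fragmentation trees. \emph{Probab. Theory Related Fields} 142:399--442, 2008.
\bibitem{KS} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37:1463--1481, 1966.
\bibitem{KKM} K.~Kolesko, A.~Ko\l odziejska and M.~Meiners. Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414, 2026.
\bibitem{KMT1} K.~Kolesko, M.~Meiners and I.~Tomic. Asymptotic expansions of solutions to Markov renewal equations and their application to general branching processes. arXiv:2503.05468, 2025.
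\bibitem{KMT2} K.~Kolesko, M.~Meiners and I.~Tomic. Convergence of complex martingales in supercritical multi-type general branching processes in $L^q$ for $1<q\le2$. arXiv:2507.21887, 2025.
\bibitem{KSH} K.~Kolesko and E.~Sava-Huss. Limit theorems for discrete multitype branching processes counted with a characteristic. arXiv:2112.01862, 2021.
\bibitem{Nerman} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57:365--395, 1981.
\bibitem{Stone} C.~Stone. On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.} 37:271--275, 1966.
\bibitem{WP} N.~Wiener and H.~R. Pitt. On absolutely convergent Fourier--Stieltjes transforms. \emph{Duke Math. J.} 4:420--436, 1938.
\end{thebibliography}

\end{document}
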